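\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath, amssymb, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Dyson Ferrari--Spohn diffusions at the edge]{A short proof of the convergence of Dyson Ferrari--Spohn diffusions to the Airy line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov and Serio proved that the Dyson Ferrari--Spohn diffusion with $N$ curves, viewed near its top curve, converges as $N\to\infty$ to the Airy line ensemble uniformly on compact sets. We give a short proof of their theorem that uses no Gibbs property and no random walk approximation. The diffusion is reversible, so by the time reversal argument of Lyons and Zheng every increment of every curve is the average of two Brownian increments. This gives tightness. The finite-dimensional distributions converge because the correlation kernel is a Riemann sum for the extended Airy kernel, and we control this sum with a single dominating function.
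\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}\label{sec1}

\subsection{Background and earlier work}\label{sec1.1}
A random walk that is kept positive and penalized by the area below it is a standard model for an interface pressed against a wall. Its scaling limit is the diffusion of Ferrari and Spohn \cite{FSp05}. To describe several level lines of a random surface at once, Ioffe, Velenik and Wachtel \cite{IVW18} considered $N$ ordered walks of this kind. They obtained in the limit an $N$-dimensional process $\X^N$, the \emph{Dyson Ferrari--Spohn diffusion}. Ferrari and Shlosman \cite{FSh23} computed its correlation kernel and proved that, as $N\to\infty$, the finite-dimensional distributions of the recentered top curve tend to those of the $\mathrm{Airy}_2$ process. Dimitrov and Serio \cite{DS23} then proved locally uniform convergence of all the curves to the Airy line ensemble. This note gives a simpler proof of their theorem.

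Most of the work in \cite{DS23} goes into tightness. An area-tilted Gibbs property for $\X^N$ is derived there from the invariance principle of \cite{IVW18} and a second limit theorem for avoiding random walk bridges. A parabolic shift turns it into the Brownian Gibbs property, after which the tightness theorem of Corwin and Hammond \cite{CH14} applies. Finite-dimensional convergence is obtained from the kernel estimates of \cite{FSh23} and an argument of Dauvergne, Nica and Vir\'ag \cite{DNV23}.

There are also routes to tightness of line ensembles through moments of increments. Johansson \cite{Joh03} estimated fourth moments from a correlation kernel, and Dimitrov, Sarieddine, Yang and Zhou \cite{DSYZ26} recently developed this into a general criterion. Wu \cite{Wu24} used optimal transport to bound the centered increments of log-concave perturbations of Brownian motion by Brownian ones. The bound we need has the same form as Wu's, but for $\X^N$ it follows in a few lines from reversibility. The device is the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ88}, who already used it to prove tightness. It is a standard tool for interacting Brownian motions, see for instance \cite{KOT21}. The closest precedent for our use of it is the work of Kawamoto and Osada \cite{KO18}, who prove convergence of labeled paths for reversible particle systems, including Dyson's model at the soft edge. Our contribution is to apply this device to $\X^N$ and to shorten the kernel analysis.

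\subsection{The two line ensembles}\label{sec1.2}
Let $-\omega_1>-\omega_2>\cdots$ be the zeros of the Airy function $\Ai$, and put
\[
W_N=\{\vec x\in\R^N: x_1>\cdots>x_N>0\},\qquad \Delta(\vec x)=\det[\Ai(x_j-\omega_k)]_{j,k=1}^N .
\]
The function $\Delta$ is the Dirichlet ground state of $\sum_j(-\partial_j^2+x_j)$ on $W_N$ and has no zeros there, so $v=\nabla\log|\Delta|$ is smooth on $W_N$. The \emph{Dyson Ferrari--Spohn diffusion} $\X^N=(\X^N_1,\dots,\X^N_N)$ is the stationary diffusion, indexed by $t\in\R$, with generator $\frac12\sum_j\partial_j^2+v\cdot\nabla$ and one-time density proportional to $\Delta^2$ on $W_N$. Its construction in \cite[Theorem 2.1 and Section 2.4]{IVW18} gives the following two properties, whose verification is recalled in Remark \ref{construction}.
\begin{enumerate}
\item[(P1)] The paths of $\X^N$ are continuous and stay in $W_N$, and
\[
\X^N(t)-\X^N(0)-\int_0^t v(\X^N(u))\dd u,\qquad t\ge0,
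\]
is a standard Brownian motion in $\R^N$.
\item[(P2)] For each $t>0$, the paths $(\X^N(u))_{u\in[0,t]}$ and $(\X^N(t-u))_{u\in[0,t]}$ have the same law.
\end{enumerate}

Let $T\subset\R$ be finite, and equip $T\times\R$ with the product of counting and Lebesgue measure. A simple point process on a subset of $T\times\R$ is \emph{determinantal with kernel $K$} if for all $n\geq 1$ and all measurable $h\ge0$,
\begin{equation}\label{DPP}
\E\Big[\sum h(p_1,\dots,p_n)\Big]=\int h(p_1,\dots,p_n)\det[K(p_k;p_l)]_{k,l=1}^n\dd p_1\cdots\mathrm{d}p_n ,
\end{equation}
where the sum runs over ordered $n$-tuples of distinct points of the process.

The \emph{Airy line ensemble} \cite{PS02,CH14} is the sequence $\A=(\A_1>\A_2>\cdots)$ of random continuous functions on $\R$ such that, for every finite $T$, the points $(t,\A_i(t))$ with $t\in T$ and $i\in\N$ form a determinantal process with the extended Airy kernel
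\begin{equation}\label{AiryKernel}
K(s,x;t,y)=\begin{dcases}\int_0^\infty F(\lambda)\dd\lambda,& s\ge t,\\ -\int_{-\infty}^0F(\lambda)\dd\lambda,& s<t,\end{dcases}
\qquad F(\lambda)=e^{(t-s)\lambda}\Ai(x+\lambda)\Ai(y+\lambda).
\end{equation}
We suppress the dependence of $F$ on $s,x,t,y$ throughout.

\subsection{Main result}\label{sec1.3}
For integers $k\ge0$ write $b_k=(3\pi k/2)^{2/3}$.

\begin{theorem}[{\cite[Theorem 1]{DS23}}]\label{main}
Define
\[
\tX^N_i(t)=\X^N_i(2t)-b_N,\qquad 1\le i\le N,\quad t\in\R .
\]
As $N\to\infty$, the ensembles $\tX^N$ converge weakly to $\A$ in $C(\N\times\R)$, equipped with the topology of uniform convergence on compact sets.
\end{theorem}

To regard $\tX^N$ as an element of $C(\N\times\R)$ we set $\tX^N_i=\tX^N_N$ for $i>N$. This choice does not affect the statement, since a compact set involves only finitely many indices.

The proof rests on two lemmas. In Section \ref{sec2} we bound the increments of each curve, uniformly in $N$. In Section \ref{sec3} we show that the correlation kernel of $\tX^N$ converges to $K$ with an exponential bound. Section \ref{sec4} deduces the theorem. The only facts about $\X^N$ that we quote are (P1), (P2) and the exact formula for its kernel. We use no limit theorem or estimate from \cite{IVW18,FSh23,DNV23,DS23}, and \cite{CH14} enters only through the definition of $\A$. The Gibbs property found in \cite{DS23} is of independent interest, and we do not reprove it.

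\section{Increments of the Dyson Ferrari--Spohn diffusion}\label{sec2}

This section contains the estimate that gives tightness. Reversing time changes the sign of an increment but leaves the integral of the drift unchanged, so the drift can be cancelled without being estimated.

\begin{lemma}\label{increments}
For all $1\le i\le N$ and $s,t\in\R$,
\[
\E\big[|\X^N_i(t)-\X^N_i(s)|^4\big]\le 3|t-s|^2 .
\]
\end{lemma}

\begin{proof}
By stationarity we may take $s=0<t$. For a continuous path $w:[0,t]\to W_N$ put
\[
G(w)=w_i(t)-w_i(0)-\int_0^t v_i(w(u))\dd u .
\]
The integral is finite because $v_i\circ w$ is continuous. Let $X(u)=\X^N(u)$ and $\widehat X(u)=\X^N(t-u)$ for $u\in[0,t]$. By (P1), $G(X)$ is Gaussian with mean $0$ and variance $t$. By (P2), so is $G(\widehat X)$. The integrals in $G(X)$ and $G(\widehat X)$ are equal, and hence
\[
\X^N_i(t)-\X^N_i(0)=\tfrac12\big(G(X)-G(\widehat X)\big).
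\]
By convexity, the fourth moment of the right side is at most $\frac12\E[G(X)^4]+\frac12\E[G(\widehat X)^4]=3t^2$.
\end{proof}

\begin{remark}\label{construction}
For completeness we recall the standard reason for (P1) and (P2). The function $\Delta$ is bounded, vanishes on $\partial W_N$, and satisfies $\sum_j\partial_j^2\Delta=\sum_j(x_j-\omega_j)\Delta$. Let $B$ be a Brownian motion started in $W_N$, with exit time $\tau$. By It\^o's formula,
\[
M_t=\frac{\Delta(B(t\wedge\tau))}{\Delta(B(0))}\exp\Big(\frac12\int_0^{t\wedge\tau}\sum_{j=1}^N\big(\omega_j-B_j(u)\big)\dd u\Big)
\]
is a nonnegative local martingale. It is bounded on bounded time intervals, hence a martingale, and it vanishes on $\{\tau\le t\}$. Under the law tilted by $M$, the path $B$ therefore stays in $W_N$, and by Girsanov's theorem it has drift $v$. Since $v$ is smooth, this determines the diffusion uniquely and gives (P1). The transition density is
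\[
q_t(\vec x,\vec y)=e^{t(\omega_1+\cdots+\omega_N)/2}\,\kappa_t(\vec x,\vec y)\,\Delta(\vec y)/\Delta(\vec x),
\]
where $\kappa_t$ is the symmetric transition density of Brownian motion killed on $\partial W_N$ and at rate $\frac12\sum_jx_j$. Thus $\Delta(\vec x)^2q_t(\vec x,\vec y)$ is symmetric, which gives (P2).
\end{remark}

\section{The correlation kernel}\label{sec3}

In this section we recall the exact correlation kernel of $\tX^N$ and find its limit.

\subsection{The exact formula}\label{sec3.1}
The following is an algebraic consequence of the Karlin--McGregor formula and the Eynard--Mehta theorem.

\begin{proposition}[{\cite[Section 3.3]{FSh23}}]\label{exact}
For finite $T\subset\R$, the points $(t,\X^N_i(t))$ with $t\in T$ and $1\le i\le N$ form a determinantal process on $T\times(0,\infty)$. Its kernel at $(s,x;t,y)$ is $\sum_{k\le N}c_k$ if $s\ge t$ and $-\sum_{k>N}c_k$ if $s<t$, where
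\[
c_k=e^{-\omega_k(t-s)/2}\,\frac{\Ai(x-\omega_k)\Ai(y-\omega_k)}{\Ai'(-\omega_k)^2},\qquad k\geq 1.
\]
\end{proposition}

Now double the times, shift space by $b_N$, and multiply the kernel by $e^{b_N(t-s)}$. The last operation does not change the determinants in \eqref{DPP}. We find that the points $(t,\tX^N_i(t))$ with $t\in T$ and $1\le i\le N$ form a determinantal process on $T\times(-b_N,\infty)$ with kernel
\begin{equation}\label{KN}
K_N(s,x;t,y)=\begin{dcases}\sum_{k=1}^N\frac{F(b_N-\omega_k)}{\Ai'(-\omega_k)^2},& s\ge t,\\ -\sum_{k=N+1}^\infty\frac{F(b_N-\omega_k)}{\Ai'(-\omega_k)^2},& s<t,\end{dcases}
\end{equation}
where $F$ is the function in \eqref{AiryKernel}. We use \eqref{KN} to define $K_N$ for all real $x,y$.

\subsection{Convergence of the kernel}\label{sec3.2}
The idea of treating \eqref{KN} as a Riemann sum for \eqref{AiryKernel} and applying dominated convergence is from \cite{FSh23}, where the sum is split into several ranges of $k$. We avoid the splitting by taking the points $b_N-b_k$ as the partition.

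We need two classical facts about the Airy function, see \cite[Sections 9.7(ii) and 9.9(iv)]{DLMF}. First, $\Ai$ is bounded on $\R$ and decays faster than exponentially at $+\infty$. So for each $\varepsilon>0$ there is a constant $C_\varepsilon$ with
\begin{equation}\label{AiBound}
|\Ai(z)|\le C_\varepsilon e^{-\varepsilon z}\qquad\text{for all }z\in\R .
\end{equation}
Second, as $k\to\infty$,
\[
\omega_k=\big(\tfrac{3\pi}{2}(k-\tfrac14)\big)^{2/3}\big(1+O(k^{-2})\big),\qquad \Ai'(-\omega_k)^2\sim\pi^{-1}(3\pi k/2)^{1/3}.
\]
Since $b_k-b_{k-1}\sim\pi(3\pi k/2)^{-1/3}$, it follows that
\begin{equation}\label{zeros}
b_k-b_{k-1}\to0,\qquad b_k-\omega_k\to0,\qquad (b_k-b_{k-1})\Ai'(-\omega_k)^2\to1 .
\end{equation}

\begin{lemma}\label{kernel}
Let $T\subset\R$ be finite. There are $C,\varepsilon>0$ such that for all $s,t\in T$ and $x,y\in\R$,
\[
\lim_{N\to\infty}K_N(s,x;t,y)=K(s,x;t,y)\qquad\text{and}\qquad \sup_{N\geq 1}|K_N(s,x;t,y)|\le Ce^{-\varepsilon(x+y)} .
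\]
\end{lemma}

\begin{proof}
Define functions $r$ and $\rho$ on $\R$ by $r(u)=\rho(u)=0$ for $u\le0$, and
\[
r(u)=u-\omega_k,\qquad \rho(u)=\frac{1}{(b_k-b_{k-1})\Ai'(-\omega_k)^2}\qquad\text{for }u\in(b_{k-1},b_k],\ k\ge1 .
\]
They do not depend on $N$. The zeros of $\Ai$ are simple, so $\rho$ is finite. By \eqref{zeros}, both functions are bounded, and $r(u)\to0$ and $\rho(u)\to1$ as $u\to\infty$. Put
\[
F_N(\lambda)=\rho(b_N-\lambda)\,F\big(\lambda+r(b_N-\lambda)\big).
\]
Then $F_N(\lambda)\to F(\lambda)$ for each $\lambda\in\R$, because $F$ is continuous.

On the interval $[b_N-b_k,\,b_N-b_{k-1})$ the function $F_N$ is constant, and its integral over this interval is $F(b_N-\omega_k)/\Ai'(-\omega_k)^2$. The intervals with $k\le N$ partition $[0,b_N)$, those with $k>N$ partition $(-\infty,0)$, and $F_N$ vanishes on $[b_N,\infty)$. Therefore \eqref{KN} is exactly \eqref{AiryKernel} with $F_N$ in place of $F$.

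It remains to dominate $F_N$. Choose $\varepsilon>0$ so that distinct elements of $T$ differ by at least $3\varepsilon$. By \eqref{AiBound} and the boundedness of $r$ and $\rho$, there is a constant $C'$ depending only on $T$ and $\varepsilon$ such that
\[
|F_N(\lambda)|\le C'e^{-\varepsilon(x+y)}e^{(t-s-2\varepsilon)\lambda}\qquad\text{for all }\lambda\in\R .
\]
If $s\ge t$ we integrate over $\lambda\ge0$, and $t-s-2\varepsilon\le-\varepsilon$. If $s<t$ we integrate over $\lambda<0$, and $t-s-2\varepsilon\ge\varepsilon$. In both cases $|F_N(\lambda)|\le C'e^{-\varepsilon(x+y)}e^{-\varepsilon|\lambda|}$ on the domain of integration. This gives the bound with $C=C'/\varepsilon$, and dominated convergence gives the limit.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

In Section \ref{sec4.1} we use Lemma \ref{kernel} to identify the finite-dimensional limits. In Section \ref{sec4.2} we use Lemma \ref{increments} to complete the proof.

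\subsection{Finite-dimensional convergence}\label{sec4.1}
The $i$-th curve is at or below a level exactly when fewer than $i$ curves are above that level. So it is enough to count points, which we do with the classical Fredholm expansion.

\begin{proposition}\label{fdd}
The finite-dimensional distributions of $\tX^N$ converge to those of $\A$.
\end{proposition}

\begin{proof}
Fix $i_1,\dots,i_m\in\N$ and real numbers $t_1,\dots,t_m$ and $a_1,\dots,a_m$. The times need not be distinct. Put $T=\{t_1,\dots,t_m\}$, $a=\min_ja_j$ and $D=T\times(a,\infty)$. Take $N$ large enough that $N\ge\max_ji_j$ and $-b_N<a$, and define
\[
\nu^N_j=\#\{i\le N:\tX^N_i(t_j)>a_j\},\qquad \nu_j=\#\{i\in\N:\A_i(t_j)>a_j\}.
\]
The bound in Lemma \ref{kernel} passes to the limit $K$. In particular, by \eqref{DPP} with $n=1$, each $\nu_j$ has finite mean.

For $\theta_1,\dots,\theta_m\ge0$ let
\[
g(t,x)=\exp\Big(-\sum_{j=1}^m\theta_j\mathbf 1\{t=t_j,\ x>a_j\}\Big)-1 .
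\]
Then $|g|\le1$ and $g$ vanishes outside $D$. Moreover, $\exp(-\sum_j\theta_j\nu^N_j)$ is the product of $1+g(p)$ over the points $p=(t,\tX^N_i(t))$ with $t\in T$ and $i\le N$. Expanding the product and applying \eqref{DPP} gives
\begin{equation}\label{Fredholm}
\E\Big[e^{-\sum_j\theta_j\nu^N_j}\Big]=1+\sum_{n=1}^\infty\frac1{n!}\int_{D^n}\det[K_N(p_k;p_l)]_{k,l=1}^n\prod_{k=1}^ng(p_k)\dd p_1\cdots\mathrm{d}p_n .
\end{equation}
Write $x_k$ for the space coordinate of $p_k$. By Lemma \ref{kernel} and Hadamard's inequality,
\[
\big|\det[K_N(p_k;p_l)]_{k,l=1}^n\big|\le n^{n/2}C^n\prod_{k=1}^ne^{-2\varepsilon x_k},
\]
and the same holds for $K$. The integral of the right side over $D^n$ is $n^{n/2}L^n$, where $L=C|T|e^{-2\varepsilon a}/(2\varepsilon)$, and $\sum_nn^{n/2}L^n/n!<\infty$. By Fubini's theorem, the expansion \eqref{Fredholm} therefore also holds with $\nu_j$ and $K$ in place of $\nu^N_j$ and $K_N$. By Lemma \ref{kernel} and dominated convergence, we may let $N\to\infty$ under the sum and the integrals in \eqref{Fredholm}.

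Thus the Laplace transform of $(\nu^N_1,\dots,\nu^N_m)$ converges to that of $(\nu_1,\dots,\nu_m)$, and these integer-valued vectors converge in law. Since the curves are ordered,
\begin{align*}
\mathbb P\big(\tX^N_{i_j}(t_j)\le a_j\text{ for all }j\big)&=\mathbb P\big(\nu^N_j<i_j\text{ for all }j\big)\\
&\longrightarrow\mathbb P\big(\nu_j<i_j\text{ for all }j\big)=\mathbb P\big(\A_{i_j}(t_j)\le a_j\text{ for all }j\big).\qedhere
\end{align*}
\end{proof}

\subsection{Uniform convergence on compact sets}\label{sec4.2}
We use Kolmogorov's tightness criterion \cite[Corollary 16.9]{Kal02} in the following form. A sequence of continuous real processes $Y^N$ on $\R$ is tight in $C(\R)$ if $(Y^N(0))_N$ is tight and $\E[|Y^N(t)-Y^N(s)|^4]\le c|t-s|^2$ for a constant $c$ and all $N,s,t$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $i\in\N$. The sequence $(\tX^N_i(0))_N$ converges in law by Proposition \ref{fdd}, so it is tight. By Lemma \ref{increments},
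\[
\E\big[|\tX^N_i(t)-\tX^N_i(s)|^4\big]\le12|t-s|^2\qquad\text{for all }N\in\N\text{ and }s,t\in\R .
\]
Hence $(\tX^N_i)_N$ is tight in $C(\R)$. The space $C(\N\times\R)$ is the countable product $C(\R)^{\N}$, so tightness of each coordinate implies tightness of $(\tX^N)_N$. By Proposition \ref{fdd}, every subsequential limit has the finite-dimensional distributions of $\A$. These determine a law on $C(\N\times\R)$, and so $\tX^N$ converges weakly to $\A$.
\end{proof}

\end{document}
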